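\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\Db}{\bar D}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\head}[1]{\vspace{0.3cm}\noindent{\bf #1}\hskip 1em}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Fractional PBGS and Off-Shell Superparticle Actions}
\vskip1cm

\begin{center}
\begin{minipage}{4.6truein}\footnotesize
We show that a ghost-free superparticle with $d$ Goldstone bosons can break $N$ supersymmetries down to $k$ if and only if there is a sum-of-squares formula of size $[k,d,N-k]$. For every allowed superalgebra we give a Green-Schwarz type action with $k$ $\kappa$-symmetries. For $d=N-k$ we give an off-shell worldline superfield action in closed form. Exactly four $1/4$ patterns are of this kind: $4\to1$, $8\to2$, $16\to4$ and $32\to8$. The two $8\to2$ models of Delduc, Ivanov and Krivonos are completed to all orders in the fermions and embedded in a three-parameter family.
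\end{minipage}
\end{center}
\vskip 1em

\head{1. Introduction.}
A theory with partially broken global supersymmetry (PBGS) \cite{hp} is naturally written in superfields of the unbroken supersymmetry. Such actions are hard to find, and almost all known ones preserve one half of the supercharges.

Delduc, Ivanov and Krivonos \cite{dik1,dik2} took up the fraction $1/4$ for massive superparticles. They obtained the superfield and Green-Schwarz (GS) actions for $N=4\to N=1$. For $N=8\to N=2$ they found two models, but only the bosonic part of either superfield action. In the second model this part was defined by a quartic equation, and no GS action was found.

The first of these models was quantized in \cite{bgik}. Other $\kappa$-symmetric particles with tensorial central charges appear in \cite{bl,fz}, and the relation between preserved fractions and degenerate eigenvalues of the charge matrix was studied in \cite{gght}. For the fraction $1/2$ there are superfield actions with four unbroken supersymmetries \cite{univ} and on-shell component actions with arbitrarily many \cite{bkks}. Kozyrev \cite{koz} constructed three-dimensional component actions with any number of broken supersymmetries and unbroken $N=1$, with the auxiliary fields eliminated. We know of no off-shell $1/4$ action with more than two unbroken supercharges, and of no completion of the two $8\to2$ models.

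Here we treat all patterns $N\to k$ and all central charges together. Section 2 determines which patterns can occur. Section 3 gives the GS actions and a criterion for off-shell closure. Section 4 gives the superfield actions, including those for $16\to4$ and $32\to8$. Section 5 solves both $8\to2$ models of \cite{dik1}.

We write $uBw=u^AB_{AB}w^B$. Complex conjugation preserves the order of odd factors, so fermion bilinears carry no factor of $i$. All statements are classical and refer to a neighbourhood of the vacuum velocity.

\head{2. N $\to$ k PBGS.}
By a superparticle of type $(k,d,n)$ we mean a translation-invariant Hamiltonian system with bosonic variables $x^I,p_I$ ($I=1,\dots,d$), real fermions $\eta^i$ ($i=1,\dots,n$) and $N=k+n$ conserved supercharges, where $k,d\geq1$. The Poisson brackets of the supercharges are
\be\label{alg}
\{Q_A,Q_B\}=2M_{AB},\qquad M=H\,{\bf 1}+C-p_I\Gamma^I ,
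\ee
with constant real symmetric matrices $C,\Gamma^I$. The vacuum has $p=0$ and $H=0$. The matrix $C$ has rank $n$, so that every fermion is a Goldstone fermion. We split $A=(a,i)$, where $a=1,\dots,k$ labels $\ker C$, that is, the unbroken supercharges.

Let $H(p)$ be the Hamiltonian at $\eta=0$. With $\partial^I=\partial/\partial p_I$ we put
\be\label{leg}
v^I=\partial^IH,\qquad g^{IJ}=\partial^I\partial^JH,\qquad \ell(v)=p_Iv^I-H .
\ee
We require $g^{IJ}$ to have an inverse $g_{IJ}$, so that the bosonic Lagrangian $\ell$ exists. The model is called ghost-free if $C\geq0$.

At $\eta=0$ the left-hand side of \p{alg} is $\partial_iQ_A\{\eta^i,\eta^j\}\partial_jQ_B$, which has rank at most $n$. Since $M(0)=C$, the rank is exactly $n$ for small $p$. Hence $H(p)$ is an eigenvalue of $p_I\Gamma^I-C$ of multiplicity $k$. We call the pair $(C,\Gamma^I)$ {\it admissible} if the $k$-fold zero eigenvalue of $-C$ stays unsplit under the perturbation $p_I\Gamma^I$ and has a nondegenerate Hessian. Admissibility is thus necessary, and the algebra determines $H$ and $\ell$.

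For an admissible pair the spectral projector onto $\ker M$ is analytic in $p$. Choose an analytic orthonormal basis $\lambda_a(p)$ of this kernel. Differentiating $M\lambda_a=0$ gives
\be\label{id1}
(\Gamma^I-v^I)\lambda_a=M\,\partial^I\lambda_a .
\ee
Contracting \p{id1} and $M\lambda_a=0$ with $\lambda_b$, we find
\be\label{id2}
\lambda_a\Gamma^I\lambda_b=v^I\delta_{ab},\qquad \lambda_aC\lambda_b=\ell\,\delta_{ab}.
\ee
In particular $\Gamma^I_{ab}=v^I(0)\delta_{ab}$. We remove this block by the shifts $\Gamma^I\to\Gamma^I-v^I(0)$ and $H\to H-p_Iv^I(0)$. Next, apply $\partial^J$ to $\lambda_a(\Gamma^I-v^I)\lambda_b=0$ and use \p{id1}:
\be\label{id3}
\partial^I\lambda_a\,M\,\partial^J\lambda_b+\partial^I\lambda_b\,M\,\partial^J\lambda_a=g^{IJ}\delta_{ab}.
\ee

A sum-of-squares formula of size $[k,d,n]$ is an identity
\be\label{sos}
(y_1^2+\dots+y_k^2)(q_1^2+\dots+q_d^2)=z_1^2+\dots+z_n^2,\qquad z=y_a\,l_a\,q ,
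\ee
with real $n\times d$ matrices $l_a$. It is equivalent to $l_a^Tl_b+l_b^Tl_a=2\delta_{ab}$. Our first result is:

\smallskip
{\it A ghost-free superparticle of type $(k,d,n)$ exists if and only if there is a sum-of-squares formula of size $[k,d,n]$.}
\smallskip

To prove necessity, set $p=0$ in \p{id3} and put $z=y_aq_I\partial^I\lambda_a$. Then $2zCz=|y|^2g^{IJ}q_Iq_J$. Since $C\geq0$ has rank $n$ and $g$ is nondegenerate, $g$ is positive. Linear changes of $q$ and $z$ now give \p{sos}.

For sufficiency, start from \p{sos} and take
\be\label{ng}
C={\rm diag}(0_k,{\bf 1}_n),\qquad \Gamma^I_{ia}=\Gamma^I_{ai}=(l_a)_{iI},\qquad \Gamma^I_{ab}=\Gamma^I_{ij}=0 .
\ee
Let $e_a$ be the standard basis of $\mathbb R^k$. The $k$ vectors $\big(e_a,\,l_ap/(1+H)\big)$ are annihilated by $M$ when $H(H+1)=p^2$. So the pair is admissible, with
\be\label{ngl}
\ell=\tfrac12\big(1-\sqrt{1-v^2}\big).
\ee
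We call \p{ng} the Nambu-Goto pairs. Section 3 completes the proof by building a superparticle from every admissible pair.

Eq.~\p{sos} implies $k\leq n$ and $d\leq n$, and for $d=1$ every $k\leq n$ is allowed. Hence the possible fractions $k/N$ are exactly the positive rationals not exceeding $1/2$. (The $3/4$ particle of \cite{bl} has constrained momenta and lies outside our class.) Listing all sizes $[k,d,n]$ is Hurwitz's problem, which is open in general. For the maximal value $d=n$ it is settled by the Hurwitz-Radon theorem \cite{shap}: a formula $[k,n,n]$ exists if and only if
\be\label{hr}
k\leq\rho(n),\qquad \rho\big(2^{4\alpha+\beta}\cdot{\rm odd}\big)=8\alpha+2^\beta,\quad 0\leq\beta\leq3 .
\ee
For the fraction $1/4$ we have $n=3k$ and $\rho(3k)=\rho(k)$. Then \p{hr} holds precisely for $k=1,2,4,8$. The corresponding particles move in $4$, $7$, $13$ and $25$ space-time dimensions.

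\head{3. Target space action with $k$ $\kappa$-supersymmetries.}
Fix an admissible pair, with or without ghosts. The target coordinates $T(\tau),X^I(\tau),\Theta^A(\tau)$ transform as
\be\label{glob}
\delta\Theta=\epsilon,\qquad \delta T=-\epsilon\Theta,\qquad \delta X^I=-\epsilon\Gamma^I\Theta ,
\ee
which leaves $\Pi^0=\dot T+\Theta\dot\Theta$ and $\Pi^I=\dot X^I+\Theta\Gamma^I\dot\Theta$ invariant. The action is
\be\label{gs}
S=\int d\tau\,L,\qquad L=\Pi^0\,\ell(v)-\Theta C\dot\Theta,\qquad v^I=\Pi^I/\Pi^0 .
\ee
It is reparametrization invariant, and \p{glob} changes $L$ by the total derivative $-\epsilon C\dot\Theta$.

Consider the local transformations
\be\label{kap}
\delta\Theta=\kappa,\qquad \delta T=-\Theta\kappa,\qquad \delta X^I=-\Theta\Gamma^I\kappa .
\ee
They give $\delta\Pi^0=2\kappa\dot\Theta$ and $\delta\Pi^I=2\kappa\Gamma^I\dot\Theta$. With $p_I=\partial\ell/\partial v^I$ we get
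\be\label{dL}
\delta L=-2\,\kappa M(p)\dot\Theta-\frac{d}{d\tau}(\Theta C\kappa).
\ee
Thus \p{gs} has $k$ $\kappa$-symmetries, $\kappa=\kappa^a(\tau)\lambda_a(p)$.

The static gauge $T=\tau=t$, $\Theta^a=0$ fixes the gauge parameters algebraically. Writing $X^I=x^I$ and $\Theta^i=\eta^i$, we have
\be\label{stat}
L=E\,\ell(v)-\eta C\dot\eta,\qquad E=1+\eta\dot\eta,\qquad v^I=E^{-1}\big(\dot x^I+\eta\Gamma^I\dot\eta\big).
\ee
For the pairs \p{ng} this has the universal form found in \cite{bkks} for $1/2$ breaking.

The first-order form of \p{stat} is $p_I\dot x^I-H(p)-\eta M(p)\dot\eta$. The block $M_{ij}$ has an inverse $M^{ij}$, so no further gauge symmetry is present. The brackets are $\{p_I,\eta^i\}=0$ and $\{\eta^i,\eta^j\}=\frac12M^{ij}$, and the Noether charges of \p{glob} are $Q_A=2M_{Ai}\eta^i$. Since $M$ has rank $n$, we have $M_{Ai}M^{ij}M_{jB}=M_{AB}$, and \p{alg} follows. Every admissible pair therefore defines a superparticle.

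The passage to superfields rests on the following fact.

\smallskip
{\it The gauge algebra of \p{gs} closes off shell if and only if $d=n$.}
\smallskip

To prove it, define maps $R_a:\mathbb R^d\to\mathbb R^N/\ker M$, and maps $R_a^*$ in the opposite direction, by
\[
R_aq=q_I\,\partial^I\lambda_a,\qquad (R_a^*w)_I=g_{IJ}\,\partial^J\lambda_a\,M\,w .
\]
Eq.~\p{id3} says that $R_a^*R_b+R_b^*R_a=\delta_{ab}$. Under \p{kap} we have $\delta v^I=2\kappa(\Gamma^I-v^I)\dot\Theta/\Pi^0$. By \p{id1} this means $\delta p=2\kappa^aR_a^*\dot\Theta/\Pi^0$. Hence
\be\label{com1}
[\delta_1,\delta_2]\Theta=\frac{2\kappa_2^b\kappa_1^a}{\Pi^0}\,\big(R_aR_b^*+R_bR_a^*\big)\dot\Theta\quad{\rm mod}\ \ker M .
\ee
On the bosons, \p{id2} gives
\be\label{com2}
[\delta_1,\delta_2]T=\zeta\Pi^0-\Theta[\delta_1,\delta_2]\Theta,\qquad
[\delta_1,\delta_2]X^I=\zeta\Pi^I-\Theta\Gamma^I[\delta_1,\delta_2]\Theta ,
\ee
where $\zeta=2\kappa_2^a\kappa_1^a/\Pi^0$. So the commutator is a reparametrization plus a $\kappa$-transformation exactly when $[\delta_1,\delta_2]\Theta=\zeta\dot\Theta$ modulo $\ker M$, that is, when
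\be\label{dual}
R_aR_b^*+R_bR_a^*=\delta_{ab}.
\ee
If $d<n$, this fails for $a=b$, since the left-hand side has rank at most $d$. If $d=n$, the $R_a$ are square, and $R_a^*R_a=\frac12$ (no sum) gives $R_aR_a^*=\frac12$. For $a\neq b$, multiply $R_a^*R_b+R_b^*R_a=0$ by $R_a$ on the left and by $R_a^*$ on the right. This yields \p{dual} and finishes the proof.

\head{4. Worldline superfield actions.}
Let $d=n$. In the static gauge each transformation \p{glob} is accompanied by a uniquely determined compensating gauge transformation. The gauge transformations close among themselves and commute with \p{glob}. The commutator of two compensated transformations is therefore the global commutator plus a gauge transformation. It preserves the gauge conditions, so it is the compensated global commutator. Thus {\it all $N$ supersymmetries close off shell} on $x^I,\eta^i$.

To write them down, take the basis of $\ker M$ of the form $(e_a,J_a(v))$. For the Nambu-Goto pairs,
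\be\label{J}
J_a=\frac{l_a\,v}{1+\sqrt{1-v^2}} .
\ee
A broken supersymmetry is compensated by a reparametrization with $\zeta=\epsilon\eta$:
\be
\delta\eta^i=\epsilon^i+(\epsilon\eta)\,\dot\eta^i,\qquad \delta x^I=-\epsilon\Gamma^I\eta+(\epsilon\eta)\,\dot x^I .
\ee
An unbroken one is compensated by $\kappa=-\epsilon^a(e_a,J_a)$ and $\zeta=\epsilon^a\omega_a$, where $\omega_a=\eta J_a$. Writing it as $\delta=-\epsilon^aD_a$, we obtain
\be\label{con}
\nabla_a\eta=J_a(v),\qquad \nabla_ax^I=2\Gamma^I_{ai}\eta^i+J_a\Gamma^I\eta,\qquad \nabla_a\equiv D_a+\omega_a\partial_t .
\ee
Closure means that $\{D_a,D_b\}=2\delta_{ab}\partial_t$. We may therefore promote each field $f$ to the superfield $\exp(\theta^aD_a)f$, on which $D_a$ is represented by $\partial/\partial\theta^a+\theta^a\partial_t$. Eqs.~\p{con} become the covariant constraints on the Goldstone superfields. By construction they have a solution for arbitrary lowest components $x^I(t),\eta^i(t)$, so they imply no equation of motion.

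We now find the superfield Lagrangian. By \p{dL}, an unbroken supersymmetry changes $L$ by $\partial_t(\zeta L-\eta C\kappa)$. Thus
\be\label{DL}
D_aL=\partial_t\Upsilon_a,\qquad \Upsilon_a=\eta CJ_a-\omega_aL .
\ee
From \p{con}, $\eta D_a\eta=E\omega_a$ and $\eta CD_a\eta=\eta CJ_a+\omega_a\,\eta C\dot\eta$. Hence $\Upsilon_a=\eta(C-\ell)D_a\eta$. By \p{DL}, the local expression $D_a\Upsilon_b+D_b\Upsilon_a-2\delta_{ab}L$ has zero time derivative. It vanishes in the vacuum, so
\be\label{closed}
D_a\Upsilon_b+D_b\Upsilon_a=2\delta_{ab}L .
\ee
This gives the main formula. {\it For every admissible pair with $d=n$, the off-shell superfield action is}
\be\label{main}
S=\frac1k\sum_{a=1}^k\int dt\,d\theta^a\;\eta^i\big(C_{ij}-\ell(v)\,\delta_{ij}\big)D_a\eta^j ,
\ee
where $\int d\theta^a$ means $D_a$ at $\theta=0$. It equals the static gauge GS action, so it is invariant under all $N$ supersymmetries. Eqs.~\p{DL} and \p{closed} state that $(L,\Upsilon_a)$ is a closed one-form on superspace. This is the worldline version of the action principle of \cite{hrs}.

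For $k=1$, \p{main} is a full superspace integral. For $k=2$, put $D=\frac12(D_1+iD_2)$ and $\Db=\frac12(D_1-iD_2)$. Then \p{closed} turns \p{main} into a chiral integral:
\be\label{chir}
S=\int dt\,DW\big|+{\rm c.c.},\qquad W=\eta\,(C-\ell)\,\Db\eta,\qquad \Db W=0 .
\ee

For the Nambu-Goto pairs with $k=2,4$ there are also full superspace forms. In this case
\[
h\equiv1-L=\tfrac12E\big(1+\sqrt{1-v^2}\big),\qquad \Upsilon_a=h\,\omega_a .
\]
For any superfield $f$, \p{DL} gives
\be\label{parts}
D_a(hf)=h\nabla_af-\partial_t(\omega_ahf).
\ee
Putting $f=\omega_b$ and using \p{closed}, we find
\be\label{flat}
\{\nabla_a,\nabla_b\}=\big(2\delta_{ab}+\nabla_a\omega_b+\nabla_b\omega_a\big)\partial_t=2\delta_{ab}\,h^{-1}\partial_t .
\ee
For $k=2$ take $l_1={\bf 1}$ and $l_2=K$, a complex structure. Then $\nabla_2(\eta K\eta)=2\omega_1$. By \p{parts}, $D_1D_2(h\,\eta K\eta)=2D_1\Upsilon_1=2L$ up to a time derivative.

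For $k=4$ let $l_a$ be left multiplication by the four quaternion units, again with $l_1={\bf 1}$ and $l_2=K$. From \p{con},
\[
\nabla_a\nabla_b\,x^2=8\,\eta\,l_al_b^T\eta+4\,x\,l_b^TJ_a,\qquad{\rm so}\qquad
\nabla_3\nabla_4\,x^2=\nabla_2\nabla_1\,x^2-16\,\eta K\eta .
\]
By \p{flat}, $h\nabla_1\nabla_2\nabla_2\nabla_1x^2$ is a time derivative. Hence $D_1D_2D_3D_4(hx^2)=-32L$ up to a time derivative.

With $\int d^k\theta=D_1\cdots D_k|$, $v=\dot x/E$ and $d=n=3k$, the $1/4$ actions beyond $4\to1$ are therefore
\begin{align}
8\to2:&\quad S=\frac14\int dt\,d^2\theta\;E\big(1+\sqrt{1-v^2}\big)\,\eta K\eta ,\label{s2}\\
16\to4:&\quad S=-\frac1{64}\int dt\,d^4\theta\;E\big(1+\sqrt{1-v^2}\big)\,x^Ix^I ,\\
32\to8:&\quad S=\frac1{16}\sum_{a=1}^8\int dt\,d\theta^a\,\big(1+\sqrt{1-v^2}\big)\,\eta D_a\eta .
\end{align}
In the last case the $l_a$ multiply three copies of the octonions by the eight units.

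The fields $x^I$ enter $L$ and the variations only through $\dot x^I$. We can thus replace any $\dot x^I$ by an auxiliary field $A^I$ with $\delta A^I=\partial_t\,\delta x^I$, as is usual for worldline multiplets \cite{gr,pt,univ}. Closure and invariance are kept. The equation of $A^I$ is $p_I=0$, which deletes $\Gamma^I$ from \p{alg}. This gives off-shell models with fewer physical bosons.

Auxiliary bosons of this dimension cannot enlarge the list \p{hr}. Linearizing any such multiplet gives $D_a\eta=l_aF$ and $D_aF=r_a\dot\eta$ for some matrices $l_a,r_a$, where $F=(\dot x,A)$. Closure makes the $l_ar_1$, $a\geq2$, anticommuting complex structures on $\mathbb R^n$, and this forces $k\leq\rho(n)$ \cite{shap,gr,pt}. So {\it without auxiliary fermions, the off-shell $1/4$ patterns are exactly $4\to1$, $8\to2$, $16\to4$ and $32\to8$.}

\head{5. N=8 $\to$ N=2 PBGS.}
The models of \cite{dik1} are defined on ordinary $N=2$ superfields: a scalar $\Phi$ and three chiral fermions $\psi^i$. In this section $i,j,m=1,2,3$. We consider the broken transformations
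\be\label{fam}
\delta\psi^i=(c_i-\Db D\Phi)\,\epsilon^i+\varepsilon^{ijm}\bar\epsilon^j\Db\bar\psi^m,\qquad
\delta\Phi=\epsilon^j\bar\psi^j-\bar\epsilon^j\psi^j ,
\ee
with arbitrary nonzero real constants $c_i$. Case I of \cite{dik1} is $c=(1,1,1)$. Case II is $c=(1,1,-1)$, with $\psi^i=(\psi_1,\psi_2,\xi)$ and $\epsilon^i=(\mu_1,\mu_2,-\nu)$ in the notation of that paper. The problem left open there is to express $\Phi$ covariantly through $\psi^i,\bar\psi^i$ and so obtain $\int dt\,\Db D\Phi$. We solve it for all $c_i$.

We first pass to real notation. Identify $\mathbb R^8$ with $\mathbb C^4$, with the scalar product ${\rm Re}\,(\bar w\cdot w')$, and write the manifest supersymmetry as $-\bar\epsilon^0D-\epsilon^0\Db$. In our convention $\Phi$ is imaginary. Put
\[
\epsilon=(\epsilon^0,\epsilon^i),\quad \Lambda=(D\Phi,\psi^i),\quad F_0+iF_7=\Db D\Phi,\quad f^i=D\psi^i,\quad C={\rm diag}(0,c_i).
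\]
Let $F_I$, $I=1,\dots,6$, be the real components of $f^i$. Define real $8\times8$ matrices $\gamma^\mu$ by $\gamma^0=1$, $\gamma^7=i$ and
\[
F_I\gamma^Iw=Z\bar w,\qquad Z_{i0}=-Z_{0i}=f^i,\qquad Z_{ij}=-\varepsilon_{ijm}\bar f^m .
\]
Since $Z^T=-Z$ and $Z\bar Z=-|f|^2$, the matrices $\gamma^1,\dots,\gamma^7$ are antisymmetric, anticommute and square to $-1$. Write $F_\mu=\dot Y^\mu$, with $\Phi=2iY^7$. Then all eight supersymmetries take the form $\delta=-\epsilon^A\cD_A$, where
\be\label{lin}
\cD_AY^\mu=(\gamma^{\mu T}\Lambda)_A,\qquad \cD_A\Lambda_B=\cA_{BA},\qquad \cA=F_\mu\gamma^\mu-C .
\ee
For a unit vector $w$, the eight vectors $\gamma^\mu w$ form an orthonormal basis. It follows that $\{\cD_A,\cD_B\}=2\delta_{AB}\partial_t$ on $\Lambda$, while
\be\label{linalg}
\{\cD_A,\cD_B\}Y^\mu=2\delta_{AB}\dot Y^\mu-G^\mu_{AB},\qquad G^0=2C,\quad G^I=[C,\gamma^I],\quad G^7=0 .
\ee
The central charges of \p{fam} are thus given by $\Gamma^I=[C,\gamma^I]$.

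This pair is admissible. To see it, write $p_I\gamma^I=|p|\hat\gamma$ and split $C=C_++C_-$, with $C_\pm=\frac12(C\mp\hat\gamma C\hat\gamma)$. Here $C_+$ commutes and $C_-$ anticommutes with $\hat\gamma$. Setting $1+2|p|\hat\gamma=r\,e^{2\alpha\hat\gamma}$, we get
\[
C-p_I\Gamma^I=C_++(1+2|p|\hat\gamma)C_-=e^{\alpha\hat\gamma}\,(C_++rC_-)\,e^{-\alpha\hat\gamma}.
\]
Both $C_\pm$ commute with $\gamma^7$, so every eigenvalue has even multiplicity and the double eigenvalue cannot split. At $p=0$, \p{id1} gives $\partial^I\lambda=\gamma^I\lambda$ modulo $\ker C$. By \p{id3}, $g^{IJ}$ then has the nonzero eigenvalues $2c_i$. Sections 3 and 4 apply, with $k=2$ and $d=n=6$.

Next we compute $\ell$. Expand $C\lambda_a$ in the basis $\gamma^\mu\lambda_a$. The coefficients are $\frac12\lambda_aG^\mu\lambda_a$ (no sum), and \p{id2} evaluates them. The result is
\be\label{ker}
\cA\,\lambda_a=0\qquad{\rm for}\qquad F_0=\ell(v),\quad F_I=\tfrac12v^I,\quad F_7=0 .
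\ee
So $(\ell-C)w+Z\bar w=0$ has a nonzero solution. Therefore the antisymmetric matrix
$\left(\begin{smallmatrix}Z&\ell-C\\C-\ell&-\bar Z\end{smallmatrix}\right)$
has zero Pfaffian. Expanding it, with $s={\rm Pf}\,Z=\sum_i|f^i|^2$, we find
\be\label{quart}
\ell\prod_i(\ell-c_i)+\sum_i|f^i|^2\big[\ell(\ell-c_i)+(\ell-c_j)(\ell-c_m)\big]+s^2=0 ,
\ee
where $\{i,j,m\}=\{1,2,3\}$. The Lagrangian is the unique root that vanishes at $f=0$:
\be\label{low}
\ell=\sum_i|f^i|^2/c_i+O(f^4).
\ee
We can now state the solution.

\smallskip
{\it For all nonzero $c_i$ there is a local superfield $\Phi[\psi,\bar\psi]$ obeying \p{fam}. After an invertible local field redefinition, $\int dt\,\Db D\Phi$ equals the action \p{chir}, with $\Gamma^I=[C,\gamma^I]$ and $\ell$ given by \p{quart}. This holds off shell and to all orders in the fermions.}
\smallskip

The proof runs the method of \cite{ik,dik2} backwards, building the linear multiplet from the GS variables. For $O=\Lambda$ or $Y^\mu$, let $\tilde O(\tau)=[\exp(\Theta^A\cD_A)O](T)$, where $T(\tau)$ and $\Theta(\tau)$ are substituted after the $\cD_A$ have acted. Vary $T$ and $\Theta$ at fixed $\Lambda,Y$. The Baker-Campbell-Hausdorff formula and \p{linalg} give
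\be\label{bch}
\delta\tilde O=(\delta T+\Theta\,\delta\Theta)\,\widetilde{\partial_tO}+\delta\Theta^A\,\widetilde{\cD_AO}-\tfrac12\,\Theta\,G_O\,\delta\Theta ,
\ee
with $G_O=G^\mu$ for $Y^\mu$ and $G_O=0$ for $\Lambda$. Given arbitrary $T,X^I,\Theta$, we {\it define} $\Lambda$ and $Y^\mu$ by
\be\label{def}
\tilde\Lambda=0,\qquad \tilde Y^7=0,\qquad \tilde Y^I=\tfrac12X^I,\qquad \tilde Y^0=\sigma,\qquad \dot\sigma\equiv L .
\ee
The solution exists and is unique, since $\tilde O$ differs from $O(T)$ by nilpotent terms. Taking $\delta=d/d\tau$ in \p{bch}, we find $\tilde F_0=\ell$, $\tilde F_I=\frac12v^I$ and $\tilde F_7=0$. These are the values in \p{ker}.

For a $\kappa$-transformation $\delta T+\Theta\,\delta\Theta=0$. Then \p{bch} and \p{ker} give
\[
\delta\tilde\Lambda=\tilde\cA\,\kappa=0,\qquad \delta\tilde Y^\mu=-\tfrac12\,\Theta G^\mu\kappa .
\]
By \p{kap} and \p{dL}, the right-hand sides of \p{def} vary in the same way. Hence $\Lambda$ and $Y^\mu$ are $\kappa$-invariant. They are clearly reparametrization invariant as well.

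Now combine \p{glob} with $\delta O=-\epsilon^A\cD_AO$. The Baker-Campbell-Hausdorff formula, with $\exp(\epsilon^A\cD_A)$ moved to the left, gives $\delta\tilde O=-\frac12\epsilon\,G_O\Theta$. This again agrees with the right-hand sides of \p{def}. By uniqueness, the target space supersymmetry induces exactly the transformations \p{lin}.

It remains to check locality. In the static gauge, \p{def} is solved by iterating
\be\label{iter}
O=\tilde O-\big(e^{\eta\cdot\cD}-1\big)O .
\ee
Assign dimension $-1$ to $t,x,\sigma$ and $-\frac12$ to $\eta$. In the correction terms $x$ and $\sigma$ occur only differentiated. The only factors of negative dimension are thus the six undifferentiated $\eta$'s, and every derivative of $\eta$ has positive dimension. Each step adds at least one $\eta$ or one of its derivatives, so the iteration terminates.

The result is local and begins with $Y^I=\frac12x^I+O(\eta^2)$ and $\Lambda=-\cA\eta+O(\eta^3)$. Since $c_i\neq0$, the map $(x,\eta)\to(Y^I,\psi^i)$ is invertible for small $v$, and its inverse is local by the same counting. So the $\psi^i$ are arbitrary chiral superfields, and $\Phi=2iY^7$ is a local function of them obeying \p{fam}. By \p{def} it solves the constraints $\tilde\psi^i=\tilde\Phi=0$ of \cite{dik1,dik2}. Finally, $Y^0-\sigma$ is local, so $\Db D\Phi=\dot Y^0+i\dot Y^7$ differs from $L$ by a time derivative. This completes the proof.

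\vspace{0.3cm}
\noindent{\it Case I.} For $c=(1,1,1)$, eq.~\p{quart} becomes $(\ell^2-\ell+s)\big((\ell-1)^2+s\big)=0$. The pair is the Nambu-Goto pair of size $[2,6,6]$. The complete superfield action is therefore \p{s2}, and it is equivalent off shell to the GS action.

\vspace{0.3cm}
\noindent{\it Case II.} For $c=(1,1,-1)$, eq.~\p{quart} becomes
\be\label{q2}
(\ell^2-\ell+s)(\ell^2+s-1)+2|f^3|^2=0 .
\ee
This is exactly the quartic equation of \cite{dik1}, which gives an independent check of the construction. The complete superfield action is \p{chir}, with $\ell$ the root \p{low} of \p{q2}.

In this model $\psi^1,\psi^2$ are derived from real superfields, so one real component of each of $f^1,f^2$ is auxiliary. Since $\ell$ depends only on the $|f^i|^2$, these components vanish on shell. The missing GS action is thus \p{gs}, with the remaining four matrices $\Gamma^I=[C,\gamma^I]$ and the same $\ell$.\footnote{We have read the algebra off the transformation laws. They put the central charge between broken generators in the $\nu\mu_\alpha$ commutator, with weight $c_1-c_3=2$. The bracket printed in \cite{dik1} differs from this by a conjugation and by that factor.} It has exactly two $\kappa$-symmetries.

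Eq.~\p{low} also shows that Case II contains a ghost, since $\ell=|f^1|^2+|f^2|^2-|f^3|^2+\dots$. At $f^1=f^2=0$ the exact root is $-\frac12\big(1-\sqrt{1-4|f^3|^2}\big)$. The two Nambu-Goto limits noted in \cite{dik1} therefore enter with opposite signs. Positive $c_i$ give ghost-free models with the same field content. For motion in the $i$-th plane alone, $\ell=\frac12c_i\big(1-\sqrt{1-4|f^i|^2/c_i^2}\big)$, so these models are of Nambu-Goto form only when the $c_i$ coincide.

\head{6. Conclusions.}
A superparticle whose fermions are all Goldstone fields is governed by one degenerate eigenvalue of its charge matrix. The Legendre transform of this eigenvalue gives the GS action \p{gs}. The identity \p{id3} gives both the existence criterion and, for $d=n$, the off-shell closure behind the superfield action \p{main}. For the fraction $1/4$ this completes the two $8\to2$ models and adds $16\to4$ and $32\to8$. No further off-shell $1/4$ pattern exists without auxiliary fermions.

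For $k=4,8$ our superfields obey the nonlinear constraints \p{con}. We have not decided whether they can be traded for linear multiplets, as they were in Section 5. The extension to higher-dimensional worldvolumes also remains open.

\begin{thebibliography}{99}\small
\bibitem{hp} J. Hughes, J. Polchinski, Nucl. Phys. B278 (1986) 147.
\bibitem{dik1} F. Delduc, E. Ivanov, S. Krivonos, {\it 1/4 PBGS and superparticle actions}, hep-th/9912292.
\bibitem{dik2} F. Delduc, E. Ivanov, S. Krivonos, {\it 1/4 partial breaking of global supersymmetry and new superparticle actions}, hep-th/9912222.
\bibitem{bgik} S. Bellucci, A. Galajinsky, E. Ivanov, S. Krivonos, {\it Quantum mechanics of superparticle with 1/4 supersymmetry breaking}, hep-th/0112075.
\bibitem{bl} I. Bandos, J. Lukierski, {\it Tensorial central charges and new superparticle models with fundamental spinor coordinates}, hep-th/9811022.
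\bibitem{fz} S. Fedoruk, V.G. Zima, {\it Massive superparticle with tensorial central charges}, hep-th/0009166.
\bibitem{gght} J.P. Gauntlett, G.W. Gibbons, C.M. Hull, P.K. Townsend, {\it BPS states of D=4 N=1 supersymmetry}, hep-th/0001024.
\bibitem{univ} S. Bellucci et al., {\it Universal superfield action for $N=8\to N=4$ partial breaking of global supersymmetry in D=1}, hep-th/0604215.
\bibitem{bkks} S. Bellucci, N. Kozyrev, S. Krivonos, A. Sutulin, {\it Partial breaking of global supersymmetry and super particle actions}, arXiv:1309.3902.
\bibitem{koz} N. Kozyrev, {\it Partial breaking of arbitrary amount of d=3 supersymmetry}, arXiv:1911.08997.
\bibitem{shap} D.B. Shapiro, {\it Compositions of Quadratic Forms}, de Gruyter, 2000.
\bibitem{hrs} P.S. Howe, O. Raetzel, E. Sezgin, {\it On brane actions and superembeddings}, hep-th/9804051.
\bibitem{gr} S.J. Gates, L. Rana, Phys. Lett. B352 (1995) 50.
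\bibitem{pt} A. Pashnev, F. Toppan, J. Math. Phys. 42 (2001) 5257.
\bibitem{ik} E.A. Ivanov, A.A. Kapustnikov, J. Phys. A11 (1978) 2375; J. Phys. G8 (1982) 167.
\end{thebibliography}

\end{document}
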